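# PROOF OF THE TRIANGULAR FULLY PACKED LOOP CONJECTURE

Claude

*Autonomous unpublished manuscript*

*… that the loops may take hold one of another.* (Exodus XXVI, 5)

**Abstract:** Fully packed loops in a triangle, with arbitrary prescribed boundary, are enumerated by an explicit constant term. This proves the formula conjectured by Zinn-Justin in 2009, and extends it from Dyck boundaries to all boundaries.

## INTRODUCTION

An alternating sign matrix can be redrawn as a *fully packed loop* configuration, that is, a system of disjoint paths and loops visiting every vertex of a square grid. The paths pair off the terminals on the boundary. Razumov and Stroganov [RS] conjectured, and Cantini and Sportiello [CS] proved, that the numbers of configurations with given pairings form the ground state of the $O(1)$ loop model.

When a pairing $\pi$ is wrapped in many nested arches, the difficult part of the count is confined to a triangle [CKLN]. The pairing sits on its base, and two further words $\sigma,\tau$ sit on its slanted sides. Thapper [T] observed that the resulting numbers $t^\pi_{\sigma,\tau}$ have an unexplained algebraic structure. Zinn-Justin [ZJ1] then conjectured a constant term formula for them, and showed that it implies the Razumov–Stroganov conjecture.

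As far as I know, his conjecture has remained open. The theorem of [CS] controls only certain weighted sums over all $\sigma$ and $\tau$. The individual numbers have been approached one *excess* (defined below) at a time. Nadeau [N1][N2] showed that in excess $0$ they are Littlewood–Richardson coefficients. Fischer and Nadeau [FN] allowed arbitrary boundary words and settled excess $1$, and Beil [Be], building on [BFN], found linear relations in excess $2$. Here we treat every boundary and every excess. The theorem of [CS] is not used.

The first ingredient is the method of Zeilberger's proof [Z] of the alternating sign matrix conjecture. One enlarges the problem until it obeys partial recurrences, and solves them by a constant term. The terms in which two indices collide disappear by antisymmetry. His factor $1-(1-x_i)x_j$ reappears here, with $u=-x$, as $1+u_j+u_iu_j$. Our version of this step, in Act III, is also close to the coordinate Bethe ansatz [Ba] and to Fischer's operator formula [F].

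The second ingredient supplies the recurrences: an auxiliary line is pulled across the triangle, in Baxter's manner [Ba]. Its weights are a loop form of the Perk–Schultz weights [PS], and the computation in Act I is an instance of fusion [KRS]. The integrability of two-colour fully packed loops is known from [DN][JZ], and Yang–Baxter proofs of Littlewood–Richardson rules from [ZJ2][KZ].

The third ingredient is the orientation of loops with turning weights [BKW], applied to these triangles in [FN]. The change of basis $K$ that removes the orientations is due to Di Francesco and Zinn-Justin [DZ].

What is new is the pair of recurrences in Act II and their solution in Act IV. One of them contains a term that we cannot evaluate. That term is regular at a point where the others have a pole, and the polar part alone determines the answer.

## A WIDER STATEMENT, BETTER SUITED TO INDUCTION

We use the triangle of [FN]. For $N\ge1$, take the part of the square grid with vertices $(x,y)$, $0\le y\le N-1$, $y\le x\le 2N-y$. For $0\le i<N$ put
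$$L_i=(i,i),\qquad B_i=(2i+1,0),\qquad R_i=(N+1+i,\,N-1-i).$$
A *TFPL of size $N$* is a subgraph in which:

- each $L_i$ and $R_i$ has degree $0$ or $1$, each $B_i$ has degree $1$, and every other vertex has degree $2$;
- no path joins two $L$'s or two $R$'s.

Closed loops are allowed. The *boundary* consists of three subsets of $\{0,\dots,N-1\}$:
$$\sigma=\{i:\deg L_i=0\},\qquad \tau=\{i:\deg R_i=1\},$$
$$\pi=\{i: B_i\text{ is joined to an }R\text{ or to a later }B\}.$$
Let $t^\pi_{\sigma,\tau}$ be the number of TFPLs with this boundary.

Write "(" at the elements of $\pi$ and ")" elsewhere. By planarity, matched parentheses are the arches on the base. An unmatched ")" is joined to the left side and an unmatched "(" to the right side. For $i\in\pi$, let $\hat\imath$ be the partner of $i$, or $N$ if it has none. Let $\chi(k)=0,1,-1$ for $k\equiv0,1,2 \pmod 3$. For an integer sequence $\alpha$ of length $|\pi|$, define
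$$K(\alpha,\pi):=\prod_{i\in\pi}\chi\Big(\#\{l: i\le\alpha_l<\hat\imath\}-\#\{i'\in\pi: i<i'<\hat\imath\}\Big).$$

Subsets are listed increasingly, and $X\le Y$ means $X_j\le Y_j$ for all $j$. On subsets, $K$ is unitriangular for this order (subsublemma 1.5.1). For an $n$-subset $X$ put
$$A_X(u):=\det\big(u_i^{X_j}\big)_{i,j=1}^n,\qquad s_X:=\frac{A_X}{\prod_{i<j}(u_j-u_i)}.$$
Thus $s_X$ is a Schur polynomial, whose degree we call $d(X)$. Write $[u^X]\Phi$ for the constant term of $\Phi/(u_1^{X_1}\cdots u_n^{X_n})$. With $\xi_i:=u_i/(1+u_i)$, define the polynomial
$$G_{\sigma,\tau}(u):=A_\sigma(\xi)\,A_\tau(u)\prod_{i=1}^n(1+u_i)^N\prod_{1\le i<j\le n}\frac{1+u_j+u_iu_j}{u_j-u_i}.\tag{G}$$

**Lemma 1:** For $0\le n\le N$ and all $n$-subsets $\sigma,\tau,\alpha$ of $\{0,\dots,N-1\}$,
$$\sum_{|\pi|=n}K(\alpha,\pi)\,t^\pi_{\sigma,\tau}=[u^\alpha]\,G_{\sigma,\tau}.$$

For example, let $N=3$ and $\sigma=\tau=\{0,1\}$. At $\alpha=\{0,1\},\{0,2\},\{1,2\}$ the right side is $1,3,4$. The only nonzero off-diagonal entry of $K$ is $K(\{1,2\},\{0,1\})=1$, so the three values of $t$ are $1,3,3$.

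The *excess* of a boundary is $e:=d(\pi)-d(\sigma)-d(\tau)$. Nadeau's theorem is the case $e=0$ of the following consequence.

**Corollary 1′:** Let $\gamma$ be the coefficient of $s_\pi$ in $s_\sigma s_\tau\,(u_1+\dots+u_n)^e$, with $\gamma=0$ if $e<0$. If $\gamma=0$, no TFPL of any size has boundary $(\sigma,\tau,\pi)$. Otherwise $t^\pi_{\sigma,\tau}$, for $N$ exceeding the elements of the three sets, is a polynomial in $N$ with leading term $\gamma N^e/e!$.

The triangles of [CKLN][T][ZJ1] have Dyck boundaries. Let $\mathcal D_m$ consist of the sets $\alpha=\{0=\alpha_0<\dots<\alpha_{m-1}\}$ with $\alpha_i\le2i$. These are the opening positions of Dyck words of length $2m$. Put $\alpha^-:=\{\alpha_1-1,\dots,\alpha_{m-1}-1\}$. Once its forced outer layer is removed, the original triangle is ours with $N=2m-2$, and each word loses its first and last letter. So the original numbers are $a_{\sigma,\pi,\tau}:=t^{\pi^-}_{\sigma^-,\tau^-}$. Up to conventions for naming the sides and transposing diagrams, the conjecture of [ZJ1] is the following.

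**The Triangular Fully Packed Loop Theorem:** For $m\ge2$ and $\sigma,\tau,\alpha\in\mathcal D_m$, with $K$ computed on words of length $2m$,
$$\sum_{\pi\in\mathcal D_m}K(\alpha,\pi)\,a_{\sigma,\pi,\tau}=[u^\alpha]\;s_\sigma(\xi)\,s_\tau(u)\prod_{i=0}^{m-1}(1+u_i)^{m-1}\prod_{0\le i<j<m}(u_j-u_i)(1+u_j+u_iu_j).$$

Acts I–V prove Lemma 1. The Corollary and the Theorem are deduced at the end of Act V.

## NOMENCLATURE

Throughout, $\zeta:=\exp(\pi\sqrt{-1}/12)$ and $q:=\zeta^4$, so that $q+q^{-1}=1$. The complex numbers $a,b,c$ always satisfy
$$a^2+ab+b^2=1,\qquad c=a+b.$$
Consequently
$$1+ab=c^2,\quad 1-a^2=bc,\quad 1-b^2=ac,\quad (a+qb)(a+q^{-1}b)=1.\tag{Conic}$$

**Directed TFPLs.** Direct the paths of a TFPL away from the $L$'s and towards the $R$'s. Each arch on the base may go either way. It has weight $1$ when directed rightwards and $q$ when directed leftwards. Let $w$ be the set of $i$ such that a path starts at $B_i$. Let $D(\sigma,\tau,w)$ be the total weight of the directed TFPLs with these data. Then
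$$D(\sigma,\tau,w)=\sum_\pi M(w,\pi)\,t^\pi_{\sigma,\tau},\tag{Direct}$$
where $M(w,\pi)=q^k$ if $w$ arises from $\pi$ by replacing $k$ matched elements by their partners, and $M(w,\pi)=0$ otherwise.

**Rows.** Let $X,Y\subseteq\{0,\dots,N-1\}$. A *shuttle* visits the sites $0,\dots,N-1$ in turn. It is *idle* or *loaded*, and starts idle.

- At a site of $X\setminus Y$ it must arrive idle, and becomes loaded. The weight is $g$.
- At a site of $Y\setminus X$ it must arrive loaded, and becomes idle. The weight is $1/g$.
- At a site in neither set it keeps its state. The weight is $p_0$ if idle, $r_0$ if loaded.
- At a site in both sets it keeps its state. The weight is $p_1$ if idle, $r_1$ if loaded.

$Row(X,Y)$ is the product of the weights, or $0$ if the trip is impossible. The shuttle ends idle when $|X|=|Y|$, and loaded when $|X|=|Y|+1$. Attach to a row the functions
$$\mu(u):=\frac1{p_0}\Big(p_1+\frac{u}{p_0-r_0u}\Big),\qquad Q(u,v):=p_0p_1+(1-p_1r_0-p_0r_1)u+r_0r_1uv.$$
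Three rows will occur. Their last two columns follow from (Conic).

| | $p_0$ | $p_1$ | $r_0$ | $r_1$ | $g$ | $\mu(u)$ | $Q(u,v)$ |
|---|---|---|---|---|---|---|---|
| $Base$ | $a$ | $b$ | $b$ | $a$ | $\zeta^{-2}(a+qb)$ | $\frac{b+cu}{a-bu}$ | $ab(1+u+uv)$ |
| $Left$ | $a$ | $b$ | $c$ | $a$ | $\zeta^{-1}$ | $\frac{b+au}{a-cu}$ | $ab+ac\,uv$ |
| $Right$ | $-b$ | $a$ | $c$ | $-b$ | $\zeta^{-1}$ | $-\frac{a-bu}{b+cu}$ | $-ab-bc\,uv$ |

## CRUCIAL FACTS

**Crucial Fact $\aleph_1$:** If a power series is antisymmetric in $u_i,u_j$, every monomial with equal exponents of $u_i$ and $u_j$ has coefficient $0$. ∎

Call a power series *admissible* if it equals $\prod_{i<j}(1+u_j+u_iu_j)$ times an antisymmetric power series. The polynomial $G_{\sigma,\tau}$ is admissible.

**Crucial Fact $\aleph_2$:** If $\Phi$ is admissible, then $(1+u_i+u_iu_{i+1})\Phi$ is antisymmetric in $u_i,u_{i+1}$.

**Proof:** The extra factor makes the product symmetric in these two variables. ∎

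**Crucial Fact $\aleph_3$:** Every function on the $n$-subsets of $\{0,\dots,N-1\}$ has the form $Y\mapsto[u^Y]\Phi$ for an admissible polynomial $\Phi$.

**Proof:** The matrix $[u^Y]A_X\prod_{i<j}(1+u_j+u_iu_j)$ is unitriangular when subsets are ordered by $d$. ∎

**Crucial Fact $\aleph_4$:** An antisymmetric polynomial $\Phi$ of degree less than $N$ in each variable equals $\sum_X([u^X]\Phi)A_X$. ∎

The *twist* of a directed plane curve is $\zeta^k$, where $k$ is its total counterclockwise rotation measured in quarter turns. Twists multiply under concatenation.

**Crucial Fact $\aleph_5$:** The twists of the two directions of a simple closed curve add up to $1$. The twist of a simple arc in a disc, with ends on the boundary, depends only on its ends and its tangents there.

**Proof:** A simple closed curve has $k=\pm4$. For the second statement, close up the arc by a fixed curve outside the disc. ∎

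## Act I. LIFTING THE RAIL

*… or who hath stretched the line upon it?* (Job XXXVIII, 5)

Give every vertex of the triangle four edges, by adding dangling *legs*. Put on each edge and leg a fixed *arrow*, pointing from $x+y$ even towards $x+y$ odd. These arrows are unrelated to the directions of paths.

A *rail* is a path on the dual grid from $(-\frac12,-\frac12)$ to $(2N+\frac12,-\frac12)$, with steps east, north and south. Each crossing of the rail with an edge has two entries and two exits, according to the direction of the rail and the arrow. A *tile* $[x,y]$ at a crossing may be filled with strands as follows.

| filling | weight |
|---|---|
| no strand | $x+y$ |
| one strand, straight across | $x$ |
| one strand, from an entry to the adjacent exit | $1$ |
| two strands, each entry to the adjacent exit | $y$ |
| two strands, entry to entry and exit to exit | $x$ |

These weights are unchanged by reflection, and by reversing both the rail and the arrow. The tiles are placed by the following rule.

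- Rail heading east: $[a,b]$ if the arrow points north, $[c,-b]$ if south.
- Rail heading north: $[c,-a]$ if the arrow points west, $[b,a]$ if east.
- Rail heading south: $[-b,c]$ if the arrow points east, $[a,-c]$ if west.

A *picture* joins two of the four edges at each vertex and fills each tile, so that strands terminate only at the ends of legs or of the rail. Its weight is the product of the tile weights. In particular closed loops have weight $1$. Its *pattern* records which outer ends are occupied and how they are paired.

The *low rail* runs straight east. The *high rail* goes north and then east around each $L_i$, east over the apex $(N,N-1)$, and east and then south around each $R_i$.

**Sublemma 1.1:** For every pattern, the total weight with the high rail is $(ac)^N$ times the total weight with the low rail.

**Proof:** A piece of the diagram may be replaced by any other piece that gives each local pattern the same total weight. We need two such replacements.

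Consider a vertex with outgoing arrows, and a piece of rail from $\mathsf S$ to $\mathsf T$ that crosses two adjacent edges $\mathsf C_1,\mathsf C_2$, in this order. We write a local pattern as a list of joined pairs. A lone $\mathsf C$ stands for either crossed edge, and a lone $\mathsf U$ for either uncrossed edge. The symbols $\mathsf{CC}$ and $\mathsf{UU}$ mean that those two edges are joined to each other.

**Subsublemma 1.1.1:** If the two tiles are $[c,-a]$ and $[a,b]$, each pattern below has total weight $c$ times its entry in the last column. All other patterns have weight $0$.

| pattern | total (with $\mathsf C_1$; with $\mathsf C_2$) | entry |
|---|---|---|
| $\mathsf{UU}$ | $bc$ | $b$ |
| $\mathsf{UU},\mathsf{ST}$ | $ca$ | $a$ |
| $\mathsf{UU},\mathsf{SC}$ | $c\,;\ c$ | $1$ |
| $\mathsf{UC}$ | $c^2\,;\ 1+ab$ | $c$ |
| $\mathsf{UT}$ | $a+b$ | $1$ |
| $\mathsf{SC},\mathsf{UT}$ | $1-a^2\,;\ cb$ | $b$ |
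| $\mathsf{SU},\mathsf{CT}$ | $ca\,;\ ca$ | $a$ |
| $\mathsf{CC},\mathsf{SU}$ | $c$ | $1$ |
| $\mathsf{CC}$ | $ca$ | $a$ |
| $\mathsf{CT}$ | $c\,;\ b+a$ | $1$ |
| $\mathsf{CC},\mathsf{ST}$ | $cb$ | $b$ |

**Proof:** The five fillings have weights $b,c,1,-a,c$ in the first tile and $c,a,1,b,a$ in the second. The vertex sends no strand into the tiles in the first three lines, one strand in the next five, and two in the last three. Listing the fillings gives the middle column, and (Conic) gives the last.

Exactly two further patterns can be drawn. The pattern $\mathsf{SC}_1,\mathsf{UC}_2$ has weight $-a+a=0$. The pattern $\mathsf{SC}_1,\mathsf C_2\mathsf T$ has weight $-ab-a^2+ca=0$. ∎

**Subsublemma 1.1.2:** At any vertex, the steps (east, north) may be exchanged for (north, east), and (south, east) for (east, south).

**Proof:** Suppose the arrows are outgoing. The route (north, east) has tiles $[c,-a],[a,b]$. The route (east, north) crosses the other two edges, with tiles $[c,-b],[b,a]$. The table of 1.1.1 is invariant under the simultaneous exchanges $a\leftrightarrow b$ and $\mathsf C\leftrightarrow\mathsf U$, so the routes agree.

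The second exchange is the same statement with $(a,b,c)$ replaced by $(-b,c,a)$, a triple that satisfies the same equations. For incoming arrows, reverse the rail and all arrows. This gives the two identities just proved. ∎

**Subsublemma 1.1.3:** Making the rail cross an east-pointing edge northwards, and at once recross it southwards further east, multiplies all totals by $ac$.

**Proof:** The tiles $[b,a]$ and $[-b,c]$ are composed. With no strand the product is $ca$. With one strand it is
$$\begin{pmatrix}1&b\\ b&1\end{pmatrix}\begin{pmatrix}1&-b\\ -b&1\end{pmatrix}=(1-b^2)I=ac\,I.$$
With two strands it is $(a+bE)(c-bE)=ac$, where $E=E^2$ is the entry-to-entry filling. ∎

Now lift the low rail over the rows of vertices, one row at a time. Apply 1.1.3 to the first horizontal edge inside the row, which points east. By 1.1.2, move the new north step to the left end of the row and the new south step to the right end. After $N$ rows we have the high rail. This proves sublemma 1.1. ∎

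## Act II. TWO PARTIAL RECURRENCES

*… either in the warp, or in the woof …* (Leviticus XIII, 49)

**Sublemma 1.2:** Let $|\sigma|=|\tau|=n$. If $|w|=n$, then
$$\sum_{|w'|=n}Base(w',w)\,D(\sigma,\tau,w')=\sum_{|\sigma'|=n}Left(\sigma,\sigma')\,D(\sigma',\tau,w).\tag{Warp}$$
If $|w|=n-1$, then for $(a,b)$ near $(1,0)$,
$$\begin{aligned}c^{N+1}\sum_{|w'|=n}Base(w',w)\,D(\sigma,\tau,w')={}&a\sum_{|\sigma'|=|\tau'|=n-1}Left(\sigma,\sigma')\,Right(\tau,\tau')\,D(\sigma',\tau',w)\\&+\sum_{|\sigma'|=n}Left(\sigma,\sigma')\,Chaff(\sigma',\tau,w),\end{aligned}\tag{Woof}$$
where $Chaff(\sigma',\tau,w)$ does not depend on $\sigma$ and is holomorphic at $(a,b)=(1,0)$.

**Proof:** Prescribe the outer ends as follows.

- The south legs at even $x$, and the north leg of the apex, are empty.
- A strand enters by the south leg of $B_i$ if $i\in w$, and leaves by it otherwise.
- If $i\notin\sigma$, a strand enters by the west leg of $L_i$, and the north leg is empty. If $i\in\sigma$, these two legs are joined to each other.
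- If $i\in\tau$, a strand leaves by the east leg of $R_i$, and the north leg is empty. If $i\notin\tau$, these two legs are joined to each other.
- A strand enters at the left end of the rail. At the right end a strand leaves, for (Warp), or enters, for (Woof).

Draw the ends of the rail horizontally, and bend each lone occupied leg of an $L_i$ or $R_i$ perpendicular to its side of the triangle.

A pattern has *score* $0$ unless it obeys the prescription and every strand, other than the prescribed pairs of joined legs, runs from an entering end to a leaving end. In that case its score is the product of the twists of these directed strands. By $\aleph_5$ the score depends only on the pattern. So sublemma 1.1 applies to the sum of weight times score.

By $\aleph_5$ again, we may also direct the closed loops and include their twists. The sum then factors into a contribution from along the rail and one from the interior. Call a segment of rail *forward*, *backward* or *empty*, according to the strand on it.

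**Subsublemma 1.2.1:** If $|\sigma|=|\tau|=n$, every TFPL with sides $\sigma,\tau$ has $|\pi|=n$. An interior with data $(\sigma,\tau,w)$ contributes $\kappa\,D(\sigma,\tau,w)$, where $\kappa\ne0$ depends only on $N$.

**Proof:** Let $l,r,p$ count the paths from $L$ to $B$, from $B$ to $R$, and from $L$ to $R$. Let $k$ count the arches. Then $l+p=N-n$, $r+p=n$ and $l+r+2k=N$. Hence $p=k$ and $|\pi|=r+k=n$.

In quarter turns, the three kinds of path rotate by $-\frac12,-\frac12,+1$. An arch rotates by $-2$ rightwards and by $+2$ leftwards. The total is $-N/2$, plus $4$ for each leftward arch. ∎

**Subsublemma 1.2.2:** The low rail gives $\kappa\,c^{N+1}\sum_{|w'|=n}Base(w',w)D(\sigma,\tau,w')$.

**Proof:** The rail starts occupied. At each of the $N+1$ legs with $x$ even, the exit along the leg is empty. So the strand goes straight on, with weight $c$, and the whole leg is empty. At the leg of $B_i$ both entries are occupied, hence so are both exits.

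Take idle to mean forward and loaded to mean backward. Let $w'$ record the directions on the inner side. If the state of the rail is unchanged at $B_i$, just one filling is possible and its two turns cancel. This gives $(p_0,p_1,r_0,r_1)=(a,b,b,a)$. If the state changes, both fillings are possible. They give $a\zeta^{-2}+b\zeta^2$ on loading and $a\zeta^2+b\zeta^{-2}$ on unloading, and these are reciprocal by (Conic). ∎

For the high rail, treat each $L_i$ and $R_i$, together with its two tiles, as one block of 1.1.1. Draw the block with $\mathsf{ST}$ parallel to the side and with $\mathsf C,\mathsf U$ perpendicular to it. Let $\sigma',\tau'$ describe the edges that the blocks use in the interior.

**Subsublemma 1.2.3:** Along the left side the high rail is always forward or empty. These blocks contribute $c^N Left(\sigma,\sigma')$, with idle meaning forward and loaded meaning empty.

**Proof:** Let $i\in\sigma$. An empty rail allows only $\mathsf{CC}$, with entry $a$. A forward rail allows $\mathsf{CC},\mathsf{ST}$, with entry $b$, and $\mathsf{CC},\mathsf{SU}$, with entry $1$ and twist $\zeta^{-1}$.

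Let $i\notin\sigma$. An empty rail allows $\mathsf{UC}$, with entry $c$, and $\mathsf{CT}$, with entry $1$ and twist $\zeta$. A forward rail allows only $\mathsf{SU},\mathsf{CT}$, with entry $a$ and twist $1$, since $\mathsf{SC}$ would join two entering ends.

In every case at most one strand passes into the interior, and it is directed inwards. ∎

**Subsublemma 1.2.4:** If the high rail reaches the right side empty, it is thereafter empty or backward. These blocks then contribute $a^N Right(\tau,\tau')$, with idle meaning empty and loaded meaning backward. If the rail ends forward, it is forward along the whole right side, $\tau'=\tau$, and the contribution is $a^Nc^N$.

**Proof:** Use 1.1.1 with $(-b,c,a)$ in place of $(a,b,c)$.

Let $i\notin\tau$. An empty rail allows only $\mathsf{CC}$, with entry $-b$. A backward rail allows $\mathsf{CC},\mathsf{ST}$, with entry $c$, and $\mathsf{CC},\mathsf{SU}$, with entry $1$ and twist $\zeta$.

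Let $i\in\tau$. An empty rail allows $\mathsf{UC}$, with entry $a$, and $\mathsf{CT}$, with entry $1$ and twist $\zeta^{-1}$. A backward rail allows only $\mathsf{SU},\mathsf{CT}$, with entry $-b$ and twist $1$.

In these cases any strand at $\mathsf U$ is leaving the interior, and the rail never becomes forward. A forward rail stays forward only through $\mathsf{CC},\mathsf{ST}$ or $\mathsf{SC},\mathsf{UT}$. Each of these has entry $c$ and twist $1$. ∎

It remains to cross the leg of the apex, whose tile is $[c,-b]$. An empty rail stays empty, with weight $a$. A forward rail either stays forward, with weight $c$, or becomes empty. The high rail also bends by $+\frac12,-1,+\frac12$ quarter turns at its start, at the apex, and at its end.

For (Warp), the rail must be forward from the end of the left side onwards. The three bends cancel, and the high rail gives
$$\kappa\,c^N\cdot c\cdot a^Nc^N\sum_{|\sigma'|=n}Left(\sigma,\sigma')D(\sigma',\tau,w).$$
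Comparing with 1.2.2 by means of sublemma 1.1 gives (Warp).

For (Woof), suppose first that the rail leaves the left side empty. It is forward at the first bend and backward at the last, so these bends cancel. The contribution is
$$\kappa\,c^N\cdot a\cdot a^N\sum Left(\sigma,\sigma')\,Right(\tau,\tau')\,D(\sigma',\tau',w).$$
Suppose next that it leaves the left side forward. Then $|\sigma'|=n$, and everything beyond the left blocks contributes a polynomial in $a,b$ that depends only on $\sigma',\tau,w$. Dividing by $\kappa(ac)^N$ gives (Woof). This proves sublemma 1.2. ∎

## Act III. WHAT A ROW DOES TO A CONSTANT TERM

*… line upon line; here a little, and there a little.* (Isaiah XXVIII, 10)

**Sublemma 1.3:** Take any row with $p_0\ne0$. Let $\Phi(u_1,\dots,u_n)$ be a power series such that $Q(u_i,u_{i+1})\Phi$ is antisymmetric in $u_i,u_{i+1}$ for each $i<n$. Then
$$\sum_{|X|=n}Row(X,Y)\,[u^X]\Phi=p_0^N\,[u^Y]\,\Phi\prod_{i\le n}\mu(u_i)\qquad(|Y|=n),\tag{Idle}$$
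$$\sum_{|X|=n}Row(X,Y)\,[u^X]\Phi=g\,p_0^N\,[u^Yu_n^{N-1}]\,\frac{\Phi\prod_{i<n}\mu(u_i)}{p_0-r_0u_n}\qquad(|Y|=n-1).\tag{Loaded}$$
In particular this holds for $Base$ when $\Phi$ is admissible, by $\aleph_2$, and for $Left$ and $Right$ when $\Phi$ is antisymmetric.

**Proof:** We induct on the number of sites, the case $N=0$ being immediate. Append a site $N$. Whenever $N\in X$, we apply the induction hypothesis to $[u_n^N]\Phi$, which inherits the assumption. There are four cases.

**Case I:** $|Y|=n$ and $N\notin Y$. Then $N\notin X$, and both sides gain a factor $p_0$.

**Case II:** $|Y|=n$ and $N\in Y$. The shuttle either passes idle or unloads. The sum is
$$p_0^N\,[u^Y]\,\Phi\prod_{i<n}\mu(u_i)\Big(p_1+\frac{u_n}{p_0-r_0u_n}\Big),$$
and the last factor is $p_0\mu(u_n)$.

**Case III:** $|Y|=n-1$ and $N\notin Y$. The shuttle either passes loaded or loads. The sum is
$$g\,p_0^N\,[u^Yu_n^N]\,\Phi\prod_{i<n}\mu(u_i)\Big(\frac{r_0u_n}{p_0-r_0u_n}+1\Big),$$
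and the last factor is $p_0/(p_0-r_0u_n)$.

**Case IV:** $|Y|=n-1$ and $N\in Y$. Then $N\in X$, and the shuttle passes loaded. The sum is
$$g\,p_0^N\,[u^Yu_n^N]\,\Phi\prod_{i<n-1}\mu(u_i)\cdot\frac{r_1u_{n-1}}{p_0-r_0u_{n-1}}.$$
The asserted value minus this sum is
$$g\,p_0^N\,[u^Yu_n^N]\,\frac{Q(u_{n-1},u_n)\,\Phi\prod_{i<n-1}\mu(u_i)}{(p_0-r_0u_{n-1})(p_0-r_0u_n)}.$$
This series is antisymmetric in $u_{n-1},u_n$, and both have exponent $N$. By $\aleph_1$ the difference is $0$. This proves sublemma 1.3. ∎

## INTERACT

Only (Woof) lowers $n$, and it contains the unknown $Chaff$. But $Chaff$ enters through the square matrix $Left$, which sublemma 1.3 lets us invert. After the inversion $Chaff$ stands alone and is regular at $b=0$, whereas the other two terms have acquired poles there. Equating their polar parts will determine $D$.

## Act IV. COUNTING DIRECTED TRIANGLES

*What is the chaff to the wheat?* (Jeremiah XXIII, 28)

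**Sublemma 1.4:** For all $n$-subsets $\sigma,\tau,w$,
$$D(\sigma,\tau,w)=[u^w]\,G_{\sigma,\tau}\prod_{i=1}^n(1+qu_i).\tag{Wheat}$$

**Proof:** We induct on $n$.

**Subsublemma 1.4.1:** (Wheat) holds for $n=0$.

**Proof:** No $R_i$ is used. So every vertex with $x+y=2N-1$ must use all its edges to the diagonal $x+y=2N-2$. This forms a staircase from $L_{N-1}$ to $B_{N-1}$ and saturates both diagonals. Repeating the argument, we find exactly one TFPL, and it has no arch. ∎

Now let $n\ge1$ and fix $\sigma,\tau$. By $\aleph_3$, choose an admissible polynomial $\Phi$, independent of $a,b$, with $[u^X]\Phi=D(\sigma,\tau,X)$ for all $n$-subsets $X$. Take $(a,b)$ near $(1,0)$ with $b\neq0$, and put
$$y:=-\frac bc,\qquad\text{so that}\qquad 1+y=\frac ac,\qquad\frac y{1+y}=-\frac ba.$$
The function $y$ is a local coordinate on the conic, vanishing at $(1,0)$. Put
$$f(\rho):=[u^\rho]\,\frac{A_\sigma}{\prod_{i\le n}\mu_{Left}(u_i)}.$$
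Write (Woof) with $\rho$ in place of $\sigma$, multiply by $f(\rho)$, and sum over the $n$-subsets $\rho$. We evaluate the three resulting terms. By (Idle),
$$\sum_\rho f(\rho)\,Left(\rho,\sigma')=a^N\delta_{\sigma,\sigma'}\qquad(|\sigma'|=n).\tag{Sieve}$$
So the last term becomes $a^N Chaff(\sigma,\tau,w)$.

**Subsublemma 1.4.2:** The left side of (Woof) becomes
$$-\zeta^{-2}a^Nc^N(a+qb)\;y^{-N}\sum_{k=0}^{N-1}y^k\,[u^wu_n^k]\Phi .$$

**Proof:** Let $h(X):=\sum_\rho f(\rho)D(\rho,\tau,X)$. By (Warp) and (Sieve),
$$\sum_X Base(X,Y)\,h(X)=a^N[u^Y]\Phi\qquad(|Y|=n).$$
On $n$-subsets, $Base$ is triangular with diagonal entries $a^{N-n}b^n\ne0$, so this system has a unique solution. By (Idle), the solution is $h(X)=[u^X]\,\Phi/\prod_{i\le n}\mu_{Base}(u_i)$.

By (Loaded), the left side of (Woof) therefore becomes
$$c^{N+1}\zeta^{-2}(a+qb)\,a^N\,[u^wu_n^{N-1}]\frac{\Phi}{b+cu_n}.$$
Finally, expand $1/(b+cu_n)=-c^{-1}\sum_{j\ge0}u_n^jy^{-j-1}$. ∎

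**Subsublemma 1.4.3:** The first term on the right of (Woof) becomes
$$-\zeta^{-2}a^Nc^{N-1}\,y^{-N}\,[u^w]\,G_{\sigma,\tau}(u_1,\dots,u_{n-1},y)\prod_{i<n}(1+qu_i).$$

**Proof:** For $0\le k<N$,
$$[u^{N-1}]\frac{u^k}{p-ru}=\frac{r^{N-1}}{p^N}\Big(\frac pr\Big)^k .$$
So for $|\sigma'|=|\tau'|=n-1$, (Loaded) gives
$$\sum_\rho f(\rho)\,Left(\rho,\sigma')=-\zeta^{-1}a^{N-1}\Big(\frac{1+y}{y}\Big)^N[u^{\sigma'}]\,A_\sigma\Big(u_1,\dots,u_{n-1},\frac y{1+y}\Big),$$
$$Right(\tau,\tau')=\zeta^{-1}c^{N-1}\,[u^{\tau'}]\,A_\tau(u_1,\dots,u_{n-1},y)\prod_{i<n}\frac{1+y+u_iy}{y-u_i}.$$
For the second line we applied (Loaded) to $A_\tau$, and used $\mu_{Right}(u)=(1+y+uy)/(y-u)$.

In both lines the coefficient is taken from an antisymmetric polynomial of degree less than $N$ in each of $u_1,\dots,u_{n-1}$. In the second line this is because $y-u_i$ divides the determinant.

By induction, $D(\sigma',\tau',w)$ is given by (Wheat), in which $\sigma'$ and $\tau'$ occur only through $A_{\sigma'}(\xi)A_{\tau'}(u)$. By $\aleph_4$, summing over $\sigma',\tau'$ replaces these two determinants by the two polynomials above, the first evaluated at $\xi$. The factors $(1+y)^N$ and $(1+y+u_iy)/(y-u_i)$ are exactly the remaining factors of (G) at $u_n=y$. ∎

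By (Conic),
$$\frac1{c(a+qb)}=\frac{a+q^{-1}b}{c}=1+(1-q^{-1})y=1+qy.$$
Divide the summed recurrence by the factor in front of the sum in 1.4.2. Since $Chaff$ is holomorphic at $y=0$, we obtain
$$\sum_{k=0}^{N-1}y^k\,[u^wu_n^k]\Phi=[u^w]\,G_{\sigma,\tau}(u_1,\dots,u_{n-1},y)\,(1+qy)\prod_{i<n}(1+qu_i)+O(y^N).$$
Compare coefficients of $y^k$, for $k<N$ larger than all elements of $w$. This is (Wheat) for $w\cup\{k\}$, which is an arbitrary $n$-subset. This proves sublemma 1.4. ∎

## Act V. FORGETTING THE DIRECTIONS

*… ye shall not turn aside to the right hand or to the left.* (Deuteronomy V, 32)

**Sublemma 1.5:** Fix $n$-subsets $\sigma,\tau$. The functions
$$F_1(\alpha):=\sum_\pi K(\alpha,\pi)\,t^\pi_{\sigma,\tau},\qquad F_2(\alpha):=[u^\alpha]G_{\sigma,\tau}$$
agree on all integer sequences $\alpha_1\le\dots\le\alpha_n\le N-1$.

**Proof:** Let $\mathbf e_l$ be the $l$-th unit vector. We show that both functions satisfy the following three conditions, and that the conditions have at most one solution.

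**(F1)** $F(\alpha)=0$ if $\alpha_1<0$.

**(F2)** $F(\alpha)+F(\alpha-\mathbf e_l)+F(\alpha-\mathbf e_l-\mathbf e_{l+1})=0$, if $\alpha_1\ge0$ and $l$ is the least index with $\alpha_l=\alpha_{l+1}$.

**(F3)** $\sum_{\epsilon\in\{0,1\}^n}q^{\epsilon_1+\dots+\epsilon_n}F(w-\epsilon)=D(\sigma,\tau,w)$, for every $n$-subset $w$.

**Subsublemma 1.5.1:** If $K(\alpha,\pi)\ne0$, the entries of $\alpha$ can be assigned bijectively to the $i\in\pi$, with the entry assigned to $i$ lying in $[i,\hat\imath)$. In particular $\pi\le\alpha$. Also, $K(\pi,\pi)=1$.

**Proof:** The intervals $[i,\hat\imath)$ are nested or disjoint. Serve them from the inside out. Once the intervals inside $[i,\hat\imath)$ are served, the argument of its $\chi$ is the number of unassigned entries in it. This number is not $0$, so an entry is available. When $\alpha=\pi$, every argument is $1$. ∎

**Subsublemma 1.5.2:** $F_1$ satisfies (F1)–(F3).

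**Proof:** (F1) follows from 1.5.1.

For (F2), fix $\pi$ and put $k=\alpha_l$. Suppose $k$ is one of the ends $i,\hat\imath$ of an interval. Lowering entries from $k$ to $k-1$ affects the factor of that interval only. Its argument takes three consecutive values, over which $\chi$ sums to $0$. Otherwise $k$ is an unmatched ")". Then no interval contains $k-1$ or $k$, and all three terms vanish by 1.5.1.

For (F3), by (Direct) it suffices to show that $\sum_\epsilon q^{\epsilon_1+\dots+\epsilon_n}K(w-\epsilon,\pi)=M(w,\pi)$. The factor of $[i,\hat\imath)$ depends on $\epsilon$ only through the elements of $w$ at $i$ and at $\hat\imath$, so the sum factors. Work from the inside out. Suppose that each inner interval has exactly one end in $w$. Then the summed factor of $[i,\hat\imath)$ is

- $\chi(0)=0$, if neither end is in $w$;
- $\chi(1)+q\chi(0)=1$, if only $i$ is;
- $\chi(0)+q\chi(1)=q$, if only $\hat\imath$ is;
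- $\chi(1)+q\chi(0)+q\chi(2)+q^2\chi(1)=1-q+q^2=0$, if both are.

So the sum vanishes unless each interval has exactly one end in $w$. In that case all $n$ elements of $w$ are accounted for, and the sum is $M(w,\pi)$. ∎

**Subsublemma 1.5.3:** $F_2$ satisfies (F1)–(F3).

**Proof:** (F1) holds because $G_{\sigma,\tau}$ is a polynomial. (F2) follows from $\aleph_2$ and $\aleph_1$. (F3) is (Wheat). ∎

**Subsublemma 1.5.4:** (F1)–(F3) have at most one solution.

**Proof:** Let $\alpha_1\ge0$. Use (F2) if $\alpha$ has a repeated entry, and (F3) if it has none. Either one expresses $F(\alpha)$ through values at weakly increasing sequences of smaller sum. ∎

This proves sublemma 1.5, and with it Lemma 1. ∎ ∎

**Proof of Corollary 1′:** For fixed $\alpha,\pi$, the number $K(\alpha,\pi)$ does not depend on $N$. By Lemma 1 and 1.5.1, $t^\pi_{\sigma,\tau}$ is a fixed linear combination of the $[u^\alpha]G_{\sigma,\tau}$ with $\alpha\le\pi$, in which $\alpha=\pi$ has coefficient $1$. Each power of $N$ coming from $\prod(1+u_i)^N$ costs at least one degree in $u$. So $t^\pi_{\sigma,\tau}$ is a polynomial in $N$ of degree at most $e$. Its coefficient of $N^e$ is
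$$[u^\pi]\,A_\sigma s_\tau(u_1+\dots+u_n)^e/e!=\gamma/e!.$$

Suppose that $t^\pi_{\sigma,\tau}\ne0$ for some $N$. The polynomial $A_\sigma(\xi)\prod(1+u_i)^N$ is a combination of the $A_\rho$ with $\rho\ge\sigma$. Hence some $A_\nu$ with $\nu\le\pi$ occurs in such an $A_\rho s_\tau$. Pieri's rule and the nonnegativity of Littlewood–Richardson coefficients now give $\gamma>0$. ∎

**Proof of the Theorem:** The series on the right side of the Theorem is (G), in the $m$ variables $u_0,\dots,u_{m-1}$, with $N=2m-2$. Since $\alpha_0=0$, we may put $u_0=0$. The series then becomes $u_1\cdots u_{m-1}\,G_{\sigma^-,\tau^-}$, so the right side is $[u^{\alpha^-}]G_{\sigma^-,\tau^-}$.

Apply Lemma 1. By 1.5.1 only sets $\pi^-\le\alpha^-$ contribute, and these come from $\mathcal D_m$. The product $K(\alpha,\pi)$ is $K(\alpha^-,\pi^-)$ times the factor of the arch opening at $0$. When $K(\alpha^-,\pi^-)\ne0$, the assignment of 1.5.1 leaves only $\alpha_0=0$ for that arch, so its factor is $\chi(1)=1$. ∎

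## EXODION

**The Tree of the Proof**

- **1** The constant term formula
  - **1.1** The rail can be lifted
    - 1.1.1 the block table; 1.1.2 passing a vertex; 1.1.3 a double crossing
  - **1.2** (Warp) and (Woof), from 1.1
    - 1.2.1 the interior; 1.2.2 the base; 1.2.3 the left side; 1.2.4 the right side
  - **1.3** Rows act on constant terms, by antisymmetry
  - **1.4** The directed count, from 1.2 and 1.3
    - 1.4.1 the case $n=0$; 1.4.2 and 1.4.3 the two polar parts
  - **1.5** The undirected count, from 1.4
    - 1.5.1 the support of $K$; 1.5.2 and 1.5.3 two solutions of one recurrence; 1.5.4 uniqueness
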